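\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1 \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\hp}{\mathfrak{h}_+}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wv}{\widehat{v}}

\title[Large deviations for Bose gases by a maximum principle]{Large deviations for the ground state of mean-field Bose gases by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
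We give a short proof of Rademacher's large deviation estimates for one-particle observables in the ground state of a mean-field Bose gas on the three-dimensional torus. The overlap of the ground state with a product state is a polynomial in the one-particle wave function. We bound its modulus from above by a maximum principle, and Jensen's formula supplies the matching lower bound. The proof uses no Bogoliubov transformation and no information on the excitation spectrum. It also removes the smallness assumption on the interaction.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda=[0,1]^3$ be the unit torus, $\Lambda^*=2\pi\mathbb{Z}^3$ and $\Lambda_+^*=\Lambda^*\setminus\{0\}$, and write $\varphi_p(x)=e^{ip\cdot x}$ for $p\in\Lambda^*$. We study $N\geq2$ bosons with the mean-field Hamiltonian
\begin{equation}\label{def:HN}
H_N=\cK+\frac1N\sum_{i<j}v(x_i-x_j),\qquad \cK=\sum_{j=1}^N(-\Delta_{x_j}),
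\end{equation}
on the space $L^2_s(\Lambda^N)$ of symmetric wave functions. The potential is real and even, and
\begin{equation}\label{eq:ass}
v=\sum_{p\in\Lambda^*}\wv(p)\varphi_p,\qquad 0\leq\wv\in\ell^1(\Lambda^*).
\end{equation}
Since $v$ is bounded, $H_N$ has a unique positive normalized ground state $\psi_N\in H^2(\Lambda^N)$. We denote its energy by $E_N$. This state exhibits Bose--Einstein condensation in the constant function $\varphi_0=1$, and the fluctuations around the condensate are described by Bogoliubov theory \cite{S,GS,LNSS}.

\subsection{Probabilistic approach}
For a bounded self-adjoint operator $O$ on $L^2(\Lambda)$, let $O^{(j)}$ be the copy of $O$ acting on the $j$-th particle, and set
\[
O_N=\frac1N\sum_{j=1}^N\big(O^{(j)}-\langle\varphi_0,O\varphi_0\rangle\big).
\]
The spectral theorem turns $O_N$ into a random variable with law $\bP_{\psi_N}[O_N\in I]=\langle\psi_N,\chi_I(O_N)\psi_N\rangle$. Condensation implies that $O_N\to0$ in probability (see \cite{BKS,RS}). We are concerned with the exponential rate at which $\bP_{\psi_N}[O_N>x]$ decays for fixed $x>0$. In a product state Cram\'er's theorem would give this rate, but in $\psi_N$ the variables $O^{(j)}$ are dependent.

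\subsection{Results}
Let $\vertiii{O}=\|(1-\Delta)O(1-\Delta)^{-1}\|$ and $q=1-|\varphi_0\rangle\langle\varphi_0|$. For $p\in\Lambda_+^*$ we put
\begin{equation}\label{def:mu}
\mu_p=\frac14\log\frac{p^2}{p^2+2\wv(p)},\qquad\text{that is,}\qquad\coth(2\mu_p)=-\frac{p^2+\wv(p)}{\wv(p)},
\end{equation}
and we define $f\in\ell^2(\Lambda_+^*)$ by
\begin{equation}\label{def:f}
f(p)=\cosh(\mu_p)\,\widehat g(p)+\sinh(\mu_p)\,\overline{\widehat g(-p)},\qquad g=qO\varphi_0 .
\end{equation}
We write $\|f\|$ for its $\ell^2$-norm.

\begin{theorem}\label{thm:ldp}
Let $v$ be real and even and satisfy \eqref{eq:ass}. There are $C_1,C_2>0$, depending only on $v$, such that the following holds for every self-adjoint $O$ with $\vertiii{O}<\infty$ and $f\neq0$.
\begin{enumerate}
\item[(i)] For all $x\geq0$,
\[
\limsup_{N\to\infty}N^{-1}\log\bP_{\psi_N}[O_N>x]\leq-\frac{x^2}{2\|f\|^2}+x^3\,\frac{C_1\vertiii{O}^3}{\|f\|^6}.
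\]
\item[(ii)] For all $0\leq x\leq\|f\|^4/(C_2\vertiii{O}^3)$,
\[
\liminf_{N\to\infty}N^{-1}\log\bP_{\psi_N}[O_N>x]\geq-\frac{x^2}{2\|f\|^2}-x^{5/2}\,\frac{C_2\vertiii{O}^{3/2}}{\|f\|^4}.
\]
\end{enumerate}
\end{theorem}

\subsubsection*{Regime of large deviations}
Theorem \ref{thm:ldp} is due to Rademacher \cite{R}, under the additional assumption that $\|\mu\|_{\ell^2}$ is small. Her proof, the only earlier one known to us, builds on the corresponding results for the mean-field dynamics \cite{KRS,RSe}. It works on the Fock space of excitations, interpolates twice between ground states, and expands generalized Bogoliubov transformations in nested commutators. Later work established exponential bounds and generating functions for the number of excitations \cite{MP,NR,R2,BBR}. We use none of these results.

\subsubsection*{Regime of standard deviations}
For $x$ of order $N^{-1/2}$ the fluctuations are Gaussian. See \cite{BKS} for the dynamics, \cite{RS} for the ground state in the Gross--Pitaevskii regime, and \cite{BP} for corrections in the mean-field regime. Formula \eqref{def:f} is the mean-field version of the formula for the variance in \cite[Theorem 1.1]{RS}.

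\medskip
As in \cite{KRS,RSe,R}, the tail bounds are deduced from an estimate on
\[
\Gamma_N(\lambda)=N^{-1}\log\bE_{\psi_N}\big[e^{\lambda NO_N}\big].
\]

\begin{theorem}\label{thm:main}
Let $v$ be as in Theorem \ref{thm:ldp}. There is $C_0>0$, depending only on $v$, such that for every self-adjoint $O$ with $\vertiii{O}<\infty$ and every $\lambda\in\mathbb{R}$,
\begin{equation}\label{eq:main}
\limsup_{N\to\infty}\Big|\Gamma_N(\lambda)-\frac{\lambda^2}{2}\|f\|^2\Big|\leq C_0|\lambda|^3\vertiii{O}^3 .
\end{equation}
\end{theorem}

\subsubsection*{Comparison with the original statements}
Our statements correct three misprints in Theorems 1.1 and 1.2 of the preprint version of \cite{R}.
\begin{enumerate}
\item[(a)] The factor $N$ in $e^{\lambda NO_N}$ is missing there.
\item[(b)] The complex conjugation in \eqref{def:f} is missing there. Without it, the multiplication operators $\cos(p\cdot x)$ and $\sin(p\cdot x)$ would be assigned the variances $\frac12e^{2\mu_p}$ and $\frac12e^{-2\mu_p}$. By translation invariance they have the same law.
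\item[(c)] The error term in (i) is printed with $\|f\|^3$ in place of $\|f\|^6$, for $x\leq1/(C_1\vertiii{O})$. The power $6$ is what the argument of \cite[Section 2]{RSe}, invoked in \cite{R}, produces. The printed form is false: replacing $(O,x)$ by $(tO,tx)$ and letting $t\to0$ would give (i) without any error term. To contradict this, take $v=0$ and $O=|\xi\rangle\langle\xi|$, with $\xi$ smooth and normalized and $|\langle\xi,\varphi_0\rangle|^2=\vartheta=1/100$. Then $\|f\|^2=\vartheta(1-\vartheta)$ and $\bP_{\psi_N}[O_N>1/2]\geq\vartheta^N$, while $\log\vartheta>-1/(8\|f\|^2)$.
\end{enumerate}
In all other respects Theorems \ref{thm:ldp} and \ref{thm:main} contain the statements of \cite{R}. They need no smallness of $\mu$ and no restriction on $x$ in (i) or on $\lambda$, and the bounds hold along the full sequence $N\to\infty$.

\subsubsection*{Idea of the proof}
We work with the polynomial $P_N(u)=\langle\psi_N,u^{\otimes N}\rangle$. The eigenvalue equation says that $N^{-1}\log P_N$ solves a Hamilton--Jacobi equation, up to $N^{-1}$ times a second derivative. Suppose that $N^{-1}\log|P_N|$ is touched from above by a smooth function. Then its Hessian at the touching point is bounded above. Being the real part of a complex bilinear form, the Hessian is then also bounded below, and the second derivative term is negligible. This gives a maximum principle. It bounds $N^{-1}\log|P_N(1+z)|$ from above by the real part of an explicit cubic polynomial, with error $O(\|z\|^4)$. By Jensen's formula the bound is nearly attained somewhere on every short circular arc. Finally, a counting argument shows that $\Gamma_N(\lambda)$ is determined by the values of $|P_N|$, and it remains to complete a square.

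Several ingredients are borrowed. The polynomial $P_N$ is the Bargmann representation of $\psi_N$ \cite{B}. Its logarithmic derivative is used for a two-mode model in \cite{RVM}, and holomorphic WKB phases at a nondegenerate minimum are constructed in finite dimensions in \cite{D}. Touching a logarithm with a test function is the viscosity approach to large deviations \cite{EI}; Hamilton--Jacobi equations for positive ground states of mean-field spin models appear in \cite{IL}. The counting argument is the method of types \cite{Cs}. Conjugating the eigenvalue equation with an exponential is the usual route to Agmon estimates, used for Bose gases in \cite{NR}. The passage from Theorem \ref{thm:main} to Theorem \ref{thm:ldp} is taken from \cite{RSe}. Apart from textbook analysis, the only result we quote is the logarithmic Sobolev inequality \eqref{eq:LSI}.

\subsubsection*{Structure of the paper}
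Section \ref{sec:fluc} contains the maximum principle, and Section \ref{sec:prel} two lemmas on overlaps with product states. We prove Theorem \ref{thm:main} in Section \ref{sec:main} and Theorem \ref{thm:ldp} in Section \ref{sec:ldp}.

\section{Fluctuations around the condensate}\label{sec:fluc}

From now on, constants $C,c>0$ and those implicit in $O(\cdot)$ depend only on $v$. Adding a constant to $v$ changes neither $\psi_N$ nor $\mu$, so we assume $\wv(0)=0$. We have $\sum_{i,j}v(x_i-x_j)=\sum_p\wv(p)|\sum_je^{ip\cdot x_j}|^2\geq0$, and the constant trial function has energy zero. Hence, as in \cite{S},
\begin{equation}\label{eq:energy}
H_N\geq\cK-\tfrac12v(0),\qquad-\tfrac12v(0)\leq E_N\leq0 .
\end{equation}

Besides the inner product we use the \emph{bilinear} pairing $(a,b)=\int_\Lambda ab$. Let $\hp=qL^2(\Lambda)$. For a holomorphic function $G$ on an open subset of $\hp$, we define $\partial G(z)\in\hp$ by $G'(z)\xi=(\partial G(z),\xi)$. Real even functions of $p\in\Lambda_+^*$ act on $\hp$ as Fourier multipliers. They are symmetric for $(\cdot,\cdot)$ and preserve real functions. We also write $V\rho=v*\rho$. This operator annihilates constants, and $|(\rho,V\rho')|\leq C\|\rho\|_1\|\rho'\|_1$.

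\subsection{The eigenvalue equation}
For $u\in L^2(\Lambda)$ let
\[
P_N(u)=\langle\psi_N,u^{\otimes N}\rangle=\int_{\Lambda^N}\psi_N(x_1,\dots,x_N)\,u(x_1)\cdots u(x_N)\,dx .
\]
This is a homogeneous holomorphic polynomial of degree $N$, and $|P_N(u)|\leq\|u\|^N$. In particular,
\begin{equation}\label{eq:trivial}
N^{-1}\log|P_N(1+z)|\leq\tfrac12\|z\|^2\qquad(z\in\hp).
\end{equation}
For $z\in\hp$ and $y\in\hp\cap H^2$ we define
\begin{equation}\label{def:h}
h(z,y)=(z,-\Delta y)+\tfrac12(\rho,V\rho),\qquad\rho=z+y+zy-(z,y)z .
\end{equation}

\begin{lemma}\label{lem:HJ}
Let $z\in\hp$ with $\|z\|\leq1$ and $P_N(1+z)\neq0$. Let $G$ be a branch of $N^{-1}\log P_N(1+\,\cdot\,)$ near $z$, and let $y=\partial G(z)$. Then $y\in H^2$ and
\[
|h(z,y)|\leq CN^{-1}\big(1+\|y\|+\|G''(z)\|\big).
\]
\end{lemma}

\begin{proof}
Let $u=1+z$, and let $L$ be the corresponding branch of $N^{-1}\log P_N$ near $u$ in $L^2(\Lambda)$. Then $L'(u)\xi=(w,\xi)$, where
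\[
w(x)=P_N(u)^{-1}\int\psi_N(x,x_2,\dots,x_N)\,u(x_2)\cdots u(x_N)\,dx_2\cdots dx_N .
\]
Since $\psi_N\in H^2$, we have $w\in H^2$. Moreover $qw=y$ and $(w,u)=1$, so that $w=1+y-(z,y)$. Thus $uw$ differs from $\rho$ by a constant.

Pairing $H_N\psi_N=E_N\psi_N$ with $u^{\otimes N}$ and expanding $v$ in its Fourier series, we find
\[
E_NP_N(u)=NP_N(u)\,(u,-\Delta w)+\frac1{2N}\sum_p\wv(p)\,P_N''(u)[\varphi_pu,\varphi_{-p}u].
\]
We divide by $NP_N(u)$ and use $P_N''/P_N=N^2L'\otimes L'+NL''$. This gives
\[
\frac{E_N}{N}=h(z,y)+\frac1{2N}\sum_p\wv(p)\,L''(u)[\varphi_pu,\varphi_{-p}u].
\]
By homogeneity, $L(\tilde u)=\log(1,\tilde u)+G\big(q\tilde u/(1,\tilde u)\big)$ for $\tilde u$ near $u$. The chain rule therefore yields $\|L''(u)\|\leq C(1+\|y\|+\|G''(z)\|)$. The claim follows from \eqref{eq:ass} and \eqref{eq:energy}.
\end{proof}

\subsection{An approximate solution}
We now write down a polynomial $W$ that solves $h(z,\partial W(z))=0$ up to third order. Define the multipliers
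\[
\tau_p=\tanh\mu_p,\qquad\omega_p=p^2+\wv(p)(1+\tau_p)\geq1 .
\]
Since $e^{2\mu_p}=(1+\tau_p)/(1-\tau_p)$, definition \eqref{def:mu} is equivalent to
\begin{equation}\label{eq:riccati}
p^2\tau_p+\tfrac12\wv(p)(1+\tau_p)^2=0,\qquad-1<\tau_p\leq0 .
\end{equation}
In particular $|\tau_p|\leq C/p^2$. Thus $\tau$ is compact, it maps $\hp$ into $H^2$, and
\[
\gamma:=1-\sup_p|\tau_p|\in(0,1].
\]
Let $R(z)=\big(V(1+\tau)z,\;z\cdot\tau z\big)$, where $z\cdot\tau z\in L^1$ is the pointwise product. This is the diagonal of a bounded trilinear form on $\hp$. Hence so is
\[
W_3(z)=-\int_0^\infty R(e^{-t\omega}z)\,dt ,
\]
and in particular $|W_3(z)|\leq C\|z\|^3$ and $\|\partial W_3(z)\|\leq C\|z\|^2$. We set
\begin{equation}\label{def:W}
W(z)=\tfrac12(z,\tau z)+W_3(z).
\end{equation}
Below, $(\omega z,\eta)$ stands for $(\omega^{1/2}z,\omega^{1/2}\eta)$ when $z,\eta\in H^1$.

\begin{lemma}\label{lem:W}
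The function $W$ is weakly sequentially continuous, and $\partial W_3(z)\in H^1$ for all $z\in\hp$. If $z\in\hp\cap H^1$, then
\begin{equation}\label{eq:homol}
(\omega z,\partial W_3(z))=-R(z).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows by dominated convergence, because $\tau$ and $e^{-t\omega}$, $t>0$, are compact. Next,
\[
\partial W_3(z)=-\int_0^\infty e^{-t\omega}(\partial R)(e^{-t\omega}z)\,dt .
\]
This integral converges in $H^1$, since $\|\omega^{1/2}e^{-t\omega}\|\leq t^{-1/2}$ and $\|(\partial R)(e^{-t\omega}z)\|\leq Ce^{-2t}\|z\|^2$. Pairing it with $\omega z$ gives $\int_0^\infty\frac{d}{dt}R(e^{-t\omega}z)\,dt=-R(z)$.
\end{proof}

\subsection{The maximum principle}
The key estimate concerns the function
\begin{equation}\label{def:F}
F_N(z)=N^{-1}\log|P_N(1+z)|-\Re W(z)\in[-\infty,\infty),\qquad z\in\hp .
\end{equation}

\begin{proposition}\label{prop:max}
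There are $r\in(0,1]$ and $C>0$ such that $F_N(z)\leq C(\|z\|^4+N^{-1/2})$ for all $N$ and all $z\in\hp$ with $\|z\|\leq r$.
\end{proposition}

\begin{proof}
Let $D(z)=\frac12\|z\|^2-\Re W(z)$, so that $F_N\leq D$ by \eqref{eq:trivial}. We fix $r\in(0,1]$ so small that
\begin{equation}\label{eq:D}
\tfrac\gamma4\|z\|^2\leq D(z)\leq\|z\|^2\qquad\text{for }\|z\|\leq r .
\end{equation}
Let $0<\delta<\gamma r^2/4$. It will be chosen below, depending only on $v$. Until then, constants do not depend on $\delta$ unless indicated.

On the ball $\|z\|\leq r$, the function $F_N-D^2/\delta$ is weakly sequentially upper semicontinuous. Indeed, $P_N$ and $W$ are weakly sequentially continuous, and $D$ is nonnegative and weakly sequentially lower semicontinuous. So the function attains its maximum $m$ at some point $z$. By \eqref{eq:D} it suffices to show $m\leq CN^{-1/2}$, and we may assume $m>0$.

Then $P_N(1+z)\neq0$ and $0<m\leq D(z)-D(z)^2/\delta$. Hence $0<D(z)<\delta$, and $z$ is an interior point of the ball. With $s=2D(z)/\delta$, we obtain from \eqref{eq:D}
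\begin{equation}\label{eq:s}
0<s<2,\qquad\|z\|^2\leq2\delta s/\gamma\leq4\delta/\gamma,\qquad m\leq\|z\|^2 .
\end{equation}

\subsubsection*{Conditions at the maximum}
Let $G$ and $y$ be as in Lemma \ref{lem:HJ}. The function $\Re G-\Re W-D^2/\delta$ has a local maximum at $z$. Its first derivative vanishes, which means $y=\partial W(z)+s(\bar z-\partial W(z))$. We write this as
\begin{equation}\label{eq:y}
y=\tau z+\eta,\qquad\eta=s\zeta+(1-s)\partial W_3(z),\qquad\zeta=\bar z-\tau z .
\end{equation}
In particular, $\|\eta\|\leq C(s\|z\|+\|z\|^2)$ and $\|y\|\leq C\|z\|$. Since $y$, $\tau z$ and $\partial W_3(z)$ lie in $H^1$ and $s>0$, \eqref{eq:y} also shows that $z\in H^1$.

The second derivative at the maximum is nonpositive, so $\Re G''(z)[\xi,\xi]\leq C_\delta\|\xi\|^2$ for all $\xi\in\hp$. Replacing $\xi$ by $e^{i\theta}\xi$, we get $|G''(z)[\xi,\xi]|\leq C_\delta\|\xi\|^2$. By polarization and Lemma \ref{lem:HJ},
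\begin{equation}\label{eq:hsmall}
|h(z,y)|\leq C_\delta N^{-1}.
\end{equation}

\subsubsection*{Lower bound on $\Re h(z,y)$}
Since $\|y\|\leq C\|z\|$, definition \eqref{def:h} gives
\[
h(z,y)=(z,-\Delta y)+\tfrac12\big(z+y,V(z+y)\big)+\big(V(z+y),zy\big)+O(\|z\|^4).
\]
We insert $y=\tau z+\eta$. By \eqref{eq:riccati}, the first two terms add up to $(\omega z,\eta)+\frac12(\eta,V\eta)$. The third term equals $R(z)+O(\|z\|^2\|\eta\|)$. By \eqref{eq:y} and \eqref{eq:homol},
\[
(\omega z,\eta)=s(\omega z,\zeta)-(1-s)R(z),\qquad(\eta,V\eta)=s^2(\zeta,V\zeta)+O(s\|z\|^3+\|z\|^4).
\]
The cubic terms cancel up to $sR(z)$, and we arrive at
\begin{equation}\label{eq:hexp}
h(z,y)=s\Big[(\omega z,\zeta)+\frac s2(\zeta,V\zeta)\Big]+O(s\|z\|^3+\|z\|^4).
\end{equation}
Write $z=a+ib$ with real functions $a,b$. Then $\zeta=(1-\tau)a-i(1+\tau)b$. Since $\wv\geq0$ and $s<2$, the real part of the square bracket is at least
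\[
\big(a,\omega(1-\tau)a\big)+\big(b,[\omega(1+\tau)-\wv(1+\tau)^2]b\big)=\big(a,\omega(1-\tau)a\big)+\big(b,p^2(1+\tau)b\big)\geq\gamma\|z\|^2 .
\]
By \eqref{eq:s}, the error term in \eqref{eq:hexp} is at most $C\sqrt\delta\,s\|z\|^2$. We now fix $\delta$ so small that $C\sqrt\delta\leq\gamma/2$. Using \eqref{eq:s} once more,
\[
\Re h(z,y)\geq\tfrac\gamma2s\|z\|^2\geq c\|z\|^4 .
\]
Together with \eqref{eq:hsmall}, this gives $m\leq\|z\|^2\leq CN^{-1/2}$.
\end{proof}

\section{Preliminaries}\label{sec:prel}

We need two lower bounds on overlaps with product states. The first rests on the logarithmic Sobolev inequality for the circle \cite{W} and its tensorization \cite{G}; see also \cite[Chapter 5]{BGL}. These give a universal constant $C_{\mathrm{LS}}$ such that, in every dimension $d$,
\begin{equation}\label{eq:LSI}
\int\psi^2\log\psi^2\leq C_{\mathrm{LS}}\int|\nabla\psi|^2\qquad\text{for real }\psi\in H^1(\mathbb{R}^d/\mathbb{Z}^d)\text{ with }\|\psi\|=1 .
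\end{equation}

\begin{lemma}\label{lem:overlap}
We have $P_N(1)\geq c$ for all $N$.
\end{lemma}

\begin{proof}
By Jensen's inequality for the probability measure $\psi_N^2\,dx$, followed by \eqref{eq:LSI} and \eqref{eq:energy},
\[
\log P_N(1)=\log\int\psi_N^{-1}\,\psi_N^2\geq-\tfrac12\int\psi_N^2\log\psi_N^2\geq-\tfrac12C_{\mathrm{LS}}\langle\psi_N,\cK\psi_N\rangle\geq-C.\qedhere
\]
\end{proof}

The second bound says that a bosonic state with kinetic energy of order $N$ has overlap at least $e^{-o(N)}$ with some product state.

\begin{lemma}\label{lem:types}
Let $0<\kappa\leq1$, and let $\Psi\in L^2_s(\Lambda^N)$ be normalized with $\langle\Psi,\cK\Psi\rangle\leq\kappa N$. Then there is $u\in H^1(\Lambda)$ with
\[
\|u\|=1,\qquad\|\nabla u\|^2\leq2\kappa,\qquad|\langle\Psi,u^{\otimes N}\rangle|^2\geq N^{-CN^{3/5}} .
\]
\end{lemma}

\begin{proof}
Let $\Phi_n$ be the orthonormal basis of $L^2_s(\Lambda^N)$ labelled by the occupation numbers $n=(n_p)_{p\in\Lambda^*}$, $\sum_pn_p=N$, of the plane waves. Call $n$ admissible if $\sum_pp^2n_p\leq2\kappa N$. By Markov's inequality, the admissible $n$ carry at least half of $\sum_n|\langle\Psi,\Phi_n\rangle|^2=1$.

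An admissible $n$ occupies at most $2N^{3/5}$ momenta with $|p|>N^{1/5}$. It therefore occupies at most $d=\lceil CN^{3/5}\rceil$ momenta in total, and all of them satisfy $p^2\leq2N$. Listing the pairs $(p,n_p)$, we see that there are at most $(CN^{5/2})^d$ admissible $n$. We fix one with $|\langle\Psi,\Phi_n\rangle|^2\geq\frac12(CN^{5/2})^{-d}$.

For phases $\theta_p\in[0,2\pi]$ indexed by the occupied momenta, let $u_\theta=\sum_p\sqrt{n_p/N}\,e^{i\theta_p}\varphi_p$. Then $\|u_\theta\|=1$ and $\|\nabla u_\theta\|^2\leq2\kappa$. By the multinomial theorem, the average of $e^{-in\cdot\theta}u_\theta^{\otimes N}$ over $\theta$ equals $c_n\Phi_n$, where
\[
c_n^2=N!\prod_{p:\,n_p>0}\frac{(n_p/N)^{n_p}}{n_p!}\geq(eN)^{-d}.
\]
Here we used $(k/e)^k\leq k!\leq ek(k/e)^k$ for $k\geq1$. Hence $|\langle\Psi,u_\theta^{\otimes N}\rangle|\geq c_n|\langle\Psi,\Phi_n\rangle|$ for some $\theta$, which proves the lemma.
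\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Replacing $O$ by $-O$ if necessary, we may assume that $\eps:=\lambda\vertiii{O}>0$; the case $\eps=0$ is trivial. Let $T=1-\Delta$ and equip $H^k$ with the norm $\|T^{k/2}\cdot\|$. The operator $O$ has norm $\vertiii{O}$ on $H^2$ and, being self-adjoint, also on $H^{-2}$. By complex interpolation its norms on $L^2$ and $H^1$ are at most $\vertiii{O}$.

In particular, $|\Gamma_N(\lambda)|\leq2\eps$ and $\lambda\|f\|\leq C\eps$. So \eqref{eq:main} is immediate when $\eps$ exceeds any fixed constant $\eps_0>0$. From now on we assume $\eps\leq\eps_0$, where $\eps_0\leq 1$ is small and depends only on $v$. We set
\[
\widetilde O=O-\langle\varphi_0,O\varphi_0\rangle,\qquad A=e^{\lambda\widetilde O/2},\qquad\Psi=A^{\otimes N}\psi_N ,
\]
so that $e^{N\Gamma_N(\lambda)}=\|\Psi\|^2$. The operators $A^{\pm1}-1$ have norm at most $2\eps$ on each of $L^2$, $H^1$ and $H^2$.

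\subsection{Step 1}
We first express $\Gamma_N(\lambda)$ through the values of $P_N$. For $z\in\hp$ let
\[
J_N(z)=2N^{-1}\log|P_N(1+z)|-\log\|A^{-1}(1+z)\|^2 .
\]

\begin{lemma}\label{lem:step1}
We have $\Gamma_N(\lambda)\geq J_N(z)$ for all $z\in\hp$. For $N\geq1/\eps$ there is $z\in\hp$ with $\|z\|\leq C\sqrt\eps$ and $\Gamma_N(\lambda)\leq J_N(z)+CN^{-2/5}\log N$.
\end{lemma}

\begin{proof}
If $\|u\|=1$ and $Au$ is a multiple of $1+z$, then
\begin{equation}\label{eq:J}
|\langle\Psi,u^{\otimes N}\rangle|^2=|P_N(Au)|^2=e^{NJ_N(z)} .
\end{equation}
The first claim thus follows from the Cauchy--Schwarz inequality.

For the second claim we estimate the kinetic energy of $\Psi\in H^2(\Lambda^N)$. With subscripts indicating the particle on which an operator acts, the eigenvalue equation becomes
\[
\sum_jA_jT_jA_j^{-1}\Psi+\frac1N\sum_{i<j}A_iA_j\,v(x_i-x_j)\,A_i^{-1}A_j^{-1}\Psi=(E_N+N)\Psi .
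\]
We take the inner product with $\Psi$ and remove the factors $A^{\pm1}$. This changes each kinetic term $\langle T_j^{1/2}A_j\Psi,T_j^{1/2}A_j^{-1}\Psi\rangle$ by at most $C\eps\langle\Psi,T_j\Psi\rangle$. It changes each term of the double sum by at most $C\eps\|\Psi\|^2$. Therefore
\[
\langle\Psi,(H_N-E_N)\Psi\rangle\leq C\eps\langle\Psi,(\cK+N)\Psi\rangle .
\]
By \eqref{eq:energy}, it follows that $\langle\Psi,\cK\Psi\rangle\leq C\eps N\|\Psi\|^2$ for small $\eps_0$ and $N\geq1/\eps$.

Lemma \ref{lem:types} now provides a unit vector $u$ with $\|qu\|\leq\|\nabla u\|\leq C\sqrt\eps$ and $|\langle\Psi,u^{\otimes N}\rangle|^2\geq N^{-CN^{3/5}}\|\Psi\|^2$. Since $\|Au-u\|\leq2\eps$, the vector $Au$ is a multiple of $1+z$ for some $z\in\hp$ with $\|z\|\leq C\sqrt\eps$. We conclude by \eqref{eq:J}.
\end{proof}

\subsection{Step 2}
Next we complete the square. Write $g=g_1+ig_2$ with real functions $g_1,g_2$, and set
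\[
z_\lambda=\lambda(1-\tau)^{-1}g_1+i\lambda(1+\tau)^{-1}g_2,\qquad Q(z)=\|z\|^2-\Re(z,\tau z).
\]
Note that $\|z_\lambda\|\leq C\eps$ and $\gamma\|z\|^2\leq Q(z)\leq2\|z\|^2$.

\begin{lemma}\label{lem:step2}
For $z\in\hp$ with $\|z\|\leq1$,
\begin{equation}\label{eq:square}
J_N(z)=\frac{\lambda^2}2\|f\|^2-Q(z-z_\lambda)+2F_N(z)+O(\eps^3+\|z\|^3).
\end{equation}
\end{lemma}

\begin{proof}
We expand $\|A^{-1}(1+z)\|^2=\langle1+z,e^{-\lambda\widetilde O}(1+z)\rangle$ to second order. Since $\widetilde O\varphi_0=g\in\hp$, we get
\[
\log\|A^{-1}(1+z)\|^2=\|z\|^2-2\lambda\Re\langle g,z\rangle+\frac{\lambda^2}2\|g\|^2+O(\eps^3+\|z\|^3).
\]
With \eqref{def:W} and \eqref{def:F}, this gives
\[
J_N(z)=-Q(z)+2\lambda\Re\langle g,z\rangle-\frac{\lambda^2}2\|g\|^2+2F_N(z)+O(\eps^3+\|z\|^3).
\]
For $z=a+ib$ with $a,b$ real, we have $Q(z)=(a,(1-\tau)a)+(b,(1+\tau)b)$ and $\Re\langle g,z\rangle=(g_1,a)+(g_2,b)$. Hence the first three terms add up to
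\[
-Q(z-z_\lambda)+\frac{\lambda^2}2\Big[\Big(g_1,\frac{1+\tau}{1-\tau}g_1\Big)+\Big(g_2,\frac{1-\tau}{1+\tau}g_2\Big)\Big].
\]
The square bracket equals $\|e^\mu g_1\|^2+\|e^{-\mu}g_2\|^2$. This is $\|f\|^2$, because $f$ is the Fourier transform of $\cosh(\mu)g+\sinh(\mu)\bar g=e^\mu g_1+ie^{-\mu}g_2$.
\end{proof}

\subsection{Step 3}
We prove the upper bound in \eqref{eq:main}. Let $z$ be the point provided by Lemma \ref{lem:step1}. For small $\eps_0$ we have $\|z\|\leq r$, so $F_N(z)\leq C(\|z\|^3+N^{-1/2})$ by Proposition \ref{prop:max}. Moreover,
\[
\|z\|^3\leq4\|z_\lambda\|^3+4\|z-z_\lambda\|^3\leq C\eps^3+C\sqrt\eps\,\|z-z_\lambda\|^2 .
\]
For small $\eps_0$, the contribution of the last term to \eqref{eq:square} is absorbed by $-Q(z-z_\lambda)$. Thus, for $N\geq1/\eps$,
\[
\Gamma_N(\lambda)\leq\frac{\lambda^2}2\|f\|^2+C\eps^3+CN^{-2/5}\log N .
\]

\subsection{Step 4}
It remains to prove the lower bound. Both $P_N(1+tz_\lambda)$ and $W(tz_\lambda)$ are polynomials in $t\in\mathbb{C}$, and $W(0)=0$. Jensen's formula and Lemma \ref{lem:overlap} therefore give
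\[
\frac1{2\pi}\int_{-\pi}^\pi F_N(e^{i\theta}z_\lambda)\,d\theta\geq F_N(0)\geq-CN^{-1}.
\]
By Proposition \ref{prop:max}, the integrand is at most $C(\eps^4+N^{-1/2})$. Using this for $|\theta|>\eps$, we obtain
\[
\int_{-\eps}^\eps F_N(e^{i\theta}z_\lambda)\,d\theta\geq-C(\eps^4+N^{-1/2}).
\]
So there is $\theta\in[-\eps,\eps]$ such that $z=e^{i\theta}z_\lambda$ satisfies $F_N(z)\geq-C(\eps^3+\eps^{-1}N^{-1/2})$. For this point, $\|z\|\leq C\eps$ and $Q(z-z_\lambda)\leq C\eps^4$. Lemmas \ref{lem:step1} and \ref{lem:step2} now yield
\[
\Gamma_N(\lambda)\geq J_N(z)\geq\frac{\lambda^2}2\|f\|^2-C\eps^3-C\eps^{-1}N^{-1/2}.
\]
Letting $N\to\infty$ here and in Step 3 proves Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:ldp}}\label{sec:ldp}

For completeness we include the tilting argument of \cite[Section 2]{RSe}. Let $\sigma=\|f\|$ and $M=C_0\vertiii{O}^3$.

By Markov's inequality, $N^{-1}\log\bP_{\psi_N}[O_N>x]\leq\Gamma_N(\lambda)-\lambda x$ for $\lambda\geq0$. Taking $\lambda=x/\sigma^2$ and using \eqref{eq:main}, we obtain (i) with $C_1=C_0$.

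For (ii), let $0<x\leq\sigma^4/(121M)$ and put
\[
t=11\,M^{1/2}x^{3/2}/\sigma^4\leq x/\sigma^2,\qquad\lambda=x/\sigma^2+t .
\]
Let $\widetilde\bP$ be the probability measure with density $e^{N(\lambda O_N-\Gamma_N(\lambda))}$ with respect to $\bP_{\psi_N}$. For either sign, Markov's inequality gives
\[
N^{-1}\log\widetilde\bP\big[\pm(O_N-\sigma^2\lambda)\geq\sigma^2t\big]\leq\Gamma_N(\lambda\pm t)-\Gamma_N(\lambda)\mp\sigma^2\lambda t-\sigma^2t^2 .
\]
Since $0\leq\lambda-t\leq\lambda+t\leq3x/\sigma^2$, \eqref{eq:main} bounds the upper limit of the right side by $-\sigma^2t^2/2+54Mx^3/\sigma^6$. This is negative by the choice of $t$. Hence $\widetilde\bP[x<O_N<\sigma^2(\lambda+t)]\to1$. Returning to $\bP_{\psi_N}$, we find
\begin{align*}
\liminf_{N\to\infty}N^{-1}\log\bP_{\psi_N}[O_N>x]&\geq\liminf_{N\to\infty}\Gamma_N(\lambda)-\sigma^2\lambda(\lambda+t)\\
&\geq-\frac{\sigma^2\lambda^2}2-\sigma^2\lambda t-M\lambda^3\geq-\frac{x^2}{2\sigma^2}-4xt .
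\end{align*}
In the last step we used $M\lambda^3\leq8Mx^3/\sigma^6\leq\sigma^2t^2/2$ and $\sigma^2t^2\leq xt$. This is (ii) for $x>0$, with $C_2=\max\{121C_0,44C_0^{1/2}\}$. The case $x=0$ follows from $\bP_{\psi_N}[O_N>0]\geq\bP_{\psi_N}[O_N>x]$ by letting $x\downarrow0$. \qed

\end{document}
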